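# A short proof of the Burger–Pozzetti decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burger and Pozzetti proved that a sequence of maximal representations of a surface group into $\mathrm{Sp}(2n,\mathbb R)$ defines a faithful action on the asymptotic cone. They also proved that the surface splits into pieces, each of which either fixes a point or has no interior closed geodesic of translation length zero. We give a short proof of this theorem and of its version over valued real closed fields. We attach a semidefinite quadratic form to each corner of an ideal triangle. These forms add like angles, which gives a three-step argument about crossing geodesics. Applied at one scale, that argument produces the fixed points. Applied at a coarser scale, it shows that they lie in the cone and that the action is faithful.

## 1. Introduction

### 1.1 The theorem

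Let $\Sigma=\Gamma\backslash\mathbb H^2$ be a complete oriented hyperbolic surface of finite area, possibly with cusps. An *axis* is the axis of a hyperbolic element of $\Gamma$. Let $S\subset\partial\mathbb H^2$ be the set of endpoints of axes. A tuple of distinct points of $S$ is *positive* if it is in positive cyclic order.

Let $F$ be a real closed field, and give $V=F^n\times F^n$ the symplectic form $\langle(u,w),(u',w')\rangle=u\cdot w'-w\cdot u'$. For transverse Lagrangians $A,B$, write $z=z_A+z_B$ according to $V=A\oplus B$, and define a quadratic form on $V$ by
$$q_{AB}(z)=\langle z_B,z_A\rangle .$$
Thus $q_{BA}=-q_{AB}$. A triple $(A,B,C)$ of pairwise transverse Lagrangians is *maximal* if $q_{CA}$ is positive definite on $B$. A *maximal framing* of $\rho:\Gamma\to\mathrm{Sp}(2n,F)$ is an equivariant map $\phi$ from $S$ to the set of Lagrangians that sends positive triples to maximal triples.

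We consider two kinds of isometric actions of $\Gamma$ on a space $Y$.

**(I)** Let $\rho_k:\Gamma\to\mathrm{Sp}(2n,\mathbb R)$ be maximal representations, $x_k$ points of the symmetric space $\mathcal X$, and $\omega$ a non-principal ultrafilter. Let $\lambda_k>0$ be *adapted* scales, meaning that
$$\lim_\omega \operatorname{dist}(x_k,\rho_k(\gamma)x_k)/\lambda_k<\infty\qquad\text{for all }\gamma\in\Gamma.$$
Then $Y$ is the asymptotic cone $\lim_\omega(\mathcal X,x_k,\operatorname{dist}/\lambda_k)$.

**(II)** Let $F$ carry a non-trivial real valuation such that $0<s\le t$ implies $\operatorname{val}(t)\le\operatorname{val}(s)$. Let $\rho:\Gamma\to\mathrm{Sp}(2n,F)$ have a maximal framing. Then $Y$ is the Bruhat–Tits building of $\mathrm{Sp}(2n,F)$.

In both cases put $L(\gamma)=\inf_{y\in Y}\operatorname{dist}(y,\gamma y)$.

A finite, possibly empty, family of disjoint simple closed geodesics cuts $\Sigma$ into subsurfaces. Its lifts cut $\mathbb H^2$ into open convex *regions*. The regions $R$ are the vertices of the Bass–Serre tree, and their stabilizers $\Gamma_R$ are the vertex groups. An element of $\Gamma_R$ is *boundary parallel* if it is trivial, is parabolic, or has its axis in $\partial R$. Every other element of $\Gamma_R$ has its axis in $R$.

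**Theorem** (Burger–Pozzetti [BP, Theorems 1.1 and 1.7]). *In cases (I) and (II), the action of $\Gamma$ on $Y$ is faithful. Moreover, $\Sigma$ has a decomposition into subsurfaces with geodesic boundary such that:*

1. *$L(\gamma)>0$ whenever the closed geodesic of $\gamma$ is contained in no subsurface.*
2. *For each subsurface, one of the following holds for all regions $R$ above it:*
   - *(A) $L(\gamma)>0$ for every $\gamma\in\Gamma_R$ that is not boundary parallel;*
   - *(B) $\Gamma_R$ fixes a point of $Y$.*

### 1.2 Previous proofs

I know of two approaches.

The original proof [BP] develops the Siegel space over real closed fields, a matrix-valued cross-ratio, tubes, and orthogonal projections onto tubes. To reach case (I), it proves a collar lemma and a reduction theorem for framings. It then identifies the cone with the building over a Robinson field.

The second approach, due to Burger, Iozzi, Parreau and Pozzetti, uses geodesic currents; see [BIPP1, Corollary 1.7] for closed surfaces. It has three ingredients.

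- Lengths are intersection numbers with a current. This is due to Martone–Zhang [MZ], and to [BIPP3] for cusped surfaces and real closed fields. See also the recent characterization of such length functions in [MT].
- Currents have a canonical decomposition [BIPP1, BIPP2]. For compact surfaces see also [EM].
- Parreau's theorem [P2] turns the vanishing of lengths on a finitely generated subgroup into a common fixed point.

This approach gives finer information on pieces of type (A) and also covers Hitchin representations. Each of its ingredients is a substantial theorem.

### 1.3 What is new

The contribution is a direct proof of the whole theorem, including cusps, bounded scales and faithfulness. It uses no currents, cross-ratios, tubes, residue fields or fixed point theorems, and it does not use that the cone is a building. There are two simplifications.

- The common fixed point of two crossing elements of length zero comes from adding quadratic forms (Section 3).
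- The same argument, applied with a larger ring of "bounded" scalars, replaces the collar lemma and the reduction theorem (Section 5).

Several ideas are borrowed. The forms $q_{AB}$ and their monotonicity appear in Liverani–Wojtkowski [LW]; see [BuT] for their use with maximal representations. Attaching a point of the symmetric space to a maximal triple is done in [BILW, BIPP3]. Lemmas 2 and 3 are counterparts of [BP, Propositions 7.1 and 7.3], and the subdivision in Lemma 3 was suggested by the additivity of currents. The crossing graph, its convex hulls, and the use of an eigenvalue gap to control transversality come from [BP]. No result of these papers is assumed.

### 1.4 What is assumed

Besides linear algebra over real closed fields and elementary hyperbolic geometry, we use three standard facts.

**(a)** A maximal representation into $\mathrm{Sp}(2n,\mathbb R)$ has a maximal framing [BIW, Theorem 8]. This characterization of maximality is also the starting point of [BP].

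**(b)** The pairs of endpoints of axes are dense in $\partial\mathbb H^2\times\partial\mathbb H^2$. If the convex core of a non-elementary Fuchsian group $H$ has finite area, then $H$ is finitely generated, and each boundary line of the convex hull of its limit set is the axis of an element of $H$. See [Be, §5.3 and Chapter 10].

**(c)** Let $\|g\|$ be the Euclidean operator norm and $o$ the standard base point. By the Cartan decomposition, $\operatorname{dist}(o,go)$ agrees up to multiplicative constants with $\log\|g\|$ in $\mathcal X$, and with $-\operatorname{val}\|g\|$ in the building [BT, P1].

## 2. Corner forms

In Sections 2–5, $\rho:\Gamma\to\mathrm{Sp}(2n,F)$ has a maximal framing $\phi$, and $\mathcal O\subset F$ is an arbitrary order-convex subring. We think of the elements of $\mathcal O$ as bounded. For quadratic forms, write $P\lesssim P'$ if $P\le tP'$ for some positive $t\in\mathcal O$. Write $P\approx P'$ if $P\lesssim P'\lesssim P$.

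For a matrix $g$, let $r(g)$ be the largest modulus of an eigenvalue of $g$ in $F[i]$. We have $r(g)\le\|g\|$, and $\|g\|\in\mathcal O$ exactly when $g$ has entries in $\mathcal O$. If $g$ is symplectic, then $\|g^{-1}\|=\|g\|$ and $r(g)\ge1$.

A *triangle* is a three-element subset of $S$. List its vertices in positive order, $T=abc$. A *frame* of $T$ is an element $h\in\mathrm{Sp}(2n,F)$ that sends the Lagrangians
$$\{(u,0)\},\qquad\{(u,u)\},\qquad\{(0,w)\}$$
to $\phi(a),\phi(b),\phi(c)$ respectively. Write $q_{ab}$ for $q_{\phi(a)\phi(b)}$.

Frames exist. Take a $q_{ca}$-orthonormal basis $e_j+f_j$ of $\phi(b)$, with $e_j\in\phi(a)$ and $f_j\in\phi(c)$. The matrix $\langle e_j,f_l\rangle$ is symmetric because $\phi(b)$ is Lagrangian. It is therefore the Gram matrix of this basis, which is the identity. So $(e_j,f_j)$ is a symplectic basis, and it defines $h$.

For a positive triple $(a,b,c)$, define the *corner form* at $a$ by
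$$P_a(b,c)=q_{ab}-q_{ac}.$$
Let $Q_T$ be the sum of the three corner forms of $T$.

We compute these forms at $z=h(u,w)$. The decompositions
$$(u,w)=(u,0)+(0,w)=(u-w,0)+(w,w)=(u,u)+(0,w-u)$$
give $q_{ca}=u\cdot w$, $\ q_{ab}=|w|^2-u\cdot w$ and $q_{bc}=|u|^2-u\cdot w$. Hence
$$P_a(b,c)=|w|^2,\qquad P_b(c,a)=|u-w|^2,\qquad P_c(a,b)=|u|^2 .$$
We read off four properties.

**(P1)** The form $P_a(b,c)$ is positive semidefinite with kernel $\phi(a)$. So an inequality between corner forms at $a$ can be checked on any complement of $\phi(a)$.

**(P2)** If $(a,b,c,d)$ is positive, then $P_a(b,d)=P_a(b,c)+P_a(c,d)$. In particular, widening a corner increases its form. Also $P_{\gamma a}(\gamma b,\gamma c)=P_a(b,c)\circ\rho(\gamma)^{-1}$.

**(P3)** The sum of any two corner forms of $T$ lies between $Q_T/3$ and $Q_T$. In particular $Q_T(z)\approx|h^{-1}z|^2$. On the Lagrangian of one vertex, each of the other two corner forms equals $Q_T/2$.

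**(P4)** If $T,T'$ have frames $h,h'$, then
$$Q_T\lesssim Q_{T'}\iff h^{-1}h'\in\mathrm{Sp}(2n,\mathcal O)\iff Q_{T'}\lesssim Q_T .$$
This follows from (P3) and $\|g\|=\|g^{-1}\|$.

When the conditions in (P4) hold, we call $T$ and $T'$ *equivalent* and write $T\sim T'$. Since $\rho(\gamma)h$ is a frame of $\gamma T$,
$$\gamma T\sim T\iff h^{-1}\rho(\gamma)h\in\mathrm{Sp}(2n,\mathcal O).\tag{1}$$

## 3. Crossing axes

Call a hyperbolic element $\gamma$ *short* if $r(\rho(\gamma))\in\mathcal O$. This property is unchanged by conjugation and by passing to non-zero powers, so we may speak of *short axes*.

**Lemma 1.** *Let $(a,b,c,d)$ be positive. Then $abd\sim acd$ as soon as one of the following two inequalities holds:*
$$P_d(b,c)\lesssim P_d(a,b),\qquad\qquad P_a(b,c)\lesssim P_a(c,d).\tag{2}$$

*Proof.* Put $M=P_d(a,b)+P_a(c,d)$. Using the corners at $a$ and $d$, properties (P2) and (P3) give
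$$Q_{abd}\approx M+P_a(b,c),\qquad Q_{acd}\approx M+P_d(b,c).$$
Either inequality in (2) makes one of these forms $\lesssim M$, hence $\lesssim$ the other. Apply (P4). ∎

**Lemma 2.** *If $(a,b,c,d)$ is positive and $ad$ is a short axis, then both inequalities in (2) hold.*

*Proof.* Choose $\gamma\in\Gamma$ translating along $ad$ so far that $(a,c,\gamma b,d)$ is positive. Put $g=\rho(\gamma)$ and $P=P_d(a,b)$. By (P2),
$$P+P_d(b,c)\le P_d(a,\gamma b)=P\circ g^{-1}.\tag{3}$$
On the $g$-invariant space $\phi(a)$, diagonalize $P\circ g^{-1}$ in a $P$-orthonormal basis. The diagonal entries are at least $1$. Their product is
$$\delta=\det(g|_{\phi(a)})^{-2}=\det(g|_{\phi(d)})^2\le r(g)^{2n},$$
so $\delta\in\mathcal O$. Each entry is at most $\delta$. By (P1) and (3), $P_d(b,c)\le P\circ g^{-1}\le\delta P$.

For the second inequality put $P'=P_a(c,d)$. Then $P'+P_a(b,c)\le P_a(\gamma^{-1}c,d)=P'\circ g$, and the same argument applies on $\phi(d)$. ∎

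**Lemma 3.** *If two short axes cross, then all triangles having one of them as a side are equivalent.*

*Proof.* Let the axes be $ac$ and $bd$, with $(a,b,c,d)$ positive. Choose $x\in S$ such that $(a,b,x,c,d)$ is positive. Apply Lemma 2 to $(a,b,x,c)$ and to $(b,x,c,d)$, and then widen the corners:
$$P_a(b,x)\lesssim P_a(x,c)\le P_a(x,d),\qquad P_d(x,c)\lesssim P_d(b,x)\le P_d(a,x).$$
By Lemma 1, the first chain gives $abd\sim axd$ and the second gives $axd\sim acd$. Thus $abd\sim acd$. Rotating the labels shows that the four triangles with vertices in $\{a,b,c,d\}$ are equivalent.

By Lemmas 1 and 2, two triangles based on the same short axis are equivalent if they lie on the same side of it. So every triangle with side $ac$ or $bd$ is equivalent to one of these four. ∎

## 4. Cutting the surface

Form the graph whose vertices are the short axes, two being adjacent when they cross. Its isolated vertices form a $\Gamma$-invariant family of pairwise disjoint axes. They project to disjoint simple closed geodesics, of which there are only finitely many. Cut $\Sigma$ along these geodesics. By construction, **no short axis crosses a cutting line.**

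**Proposition 4.** *Suppose that a region $R$ contains a short axis $\ell$. Let $h$ be a frame of a triangle $T$ with side $\ell$. Then $h^{-1}\rho(\Gamma_R)h\subset\mathrm{Sp}(2n,\mathcal O)$.*

*Proof.* The axis $\ell$ is not isolated. Let $\mathcal K$ be its component in the graph, let $K\subset\mathbb H^2$ be the union of the axes in $\mathcal K$, and let $H<\Gamma$ be the stabilizer of $\mathcal K$. The set $K$ is connected.

By Lemma 3, all triangles with a side in $\mathcal K$ are equivalent. By (1),
$$h^{-1}\rho(H)h\subset\mathrm{Sp}(2n,\mathcal O).$$
In particular every hyperbolic element of $H$ is short. It remains to prove that $H=\Gamma_R$.

The group $H$ contains the stabilizer of each axis in $\mathcal K$. So $H$ is non-elementary, and its limit set is the closure of the set of endpoints of these axes. Let $N$ be the interior of the convex hull of this limit set. Then $K\subset\overline N$, and the components of $\mathbb H^2\setminus N$ are closed half-planes. We claim:
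$$\text{every short axis that meets }N\text{ belongs to }\mathcal K.\tag{4}$$
Indeed, a short axis outside $\mathcal K$ misses the connected set $K$. So $K$, and therefore $N$, lies on one side of it.

Let $\gamma\in\Gamma\setminus H$. By (4), the connected set $\gamma K$ misses $N$, so it lies in one of the complementary half-planes. Hence so does $\gamma N$, and $\gamma N\cap N=\emptyset$. Thus $H$ is the stabilizer of $N$, and $H\backslash N$ embeds in $\Sigma$. In particular $H\backslash N$ has finite area.

By (b), each boundary line of $N$ is the axis of an element of $H$, so it is short. It is also isolated. A short axis crossing it would meet $N$ without lying in $\overline N$, contrary to (4).

So $N$ is bounded by cutting lines, and by (4) it meets none. Hence $N$ is a region. Since $\ell\subset R\cap\overline N$, we conclude that $N=R$ and $H=\Gamma_R$. ∎

## 5. When the whole representation is bounded

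Call a triangle *axial* if one of its sides is an axis.

**Proposition 5.** *Suppose that $\rho(\Gamma)\subset\mathrm{Sp}(2n,\mathcal O)$.*

1. *For each hyperbolic $\gamma$ there are an integer $m\ge1$ and $\varepsilon>0$ with $1/\varepsilon\in\mathcal O$ and $r(\rho(\gamma))^{2m}\ge1+\varepsilon$.*
2. *Every frame of an axial triangle lies in $\mathrm{Sp}(2n,\mathcal O)$.*
3. *For each $\gamma\ne1$ and each $t\in\mathcal O$ there is $f\in\mathrm{Sp}(2n,\mathcal O)$ with $\|f^{-1}\rho(\gamma)f\|\ge t$.*

*Proof.* Every axis is now short, and by (b) any two axes are crossed by a third. By Lemma 3, **all axial triangles are equivalent.**

*Part 1.* Let $\gamma$ have repelling point $a$ and attracting point $d$. By (b), there is an axis $bc$ with $(a,b,c,d)$ positive. Restrict the relation $Q_{abd}\approx Q_{bcd}$ to $\phi(b)$. By (P3) and (P1), we obtain
$$P:=P_d(a,b)\approx P_d(b,c).\tag{5}$$
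For $m$ large, (3) holds with $g=\rho(\gamma)^m$. Together with (5) it gives $P\circ g^{-1}\ge(1+\varepsilon)P$, where $\varepsilon>0$ and $1/\varepsilon\in\mathcal O$.

Extend $P$ to a Hermitian form on $\phi(a)\otimes F[i]$ and evaluate it on eigenvectors. Each eigenvalue $\mu$ of $g|_{\phi(a)}$ then satisfies $|\mu|^{-2}\ge1+\varepsilon$. By symplectic duality, the eigenvalues $\nu$ of $g|_{\phi(d)}$ are the inverses of these, so $|\nu|^2\ge1+\varepsilon$.

*Part 2.* Keep the same notation. For all such $\mu$ and $\nu$ we have $|\nu/\mu|\ge1+\varepsilon$, hence
$$|\nu-\mu|\ge\varepsilon|\mu|\ge\varepsilon/\|g\|.$$
Let $\chi_a,\chi_d$ be the characteristic polynomials of $g$ on $\phi(a),\phi(d)$. Their roots have modulus at most $\|g\|$, so they lie in $\mathcal O[X]$. By the last inequality, their resultant $\pm\prod(\nu-\mu)$ is a unit of $\mathcal O$. Therefore $\alpha\chi_a+\beta\chi_d=1$ for some $\alpha,\beta\in\mathcal O[X]$.

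The projection onto $\phi(d)$ along $\phi(a)$ equals $\alpha(g)\chi_a(g)$, which has entries in $\mathcal O$. So $q_{da}$ has coefficients in $\mathcal O$. The axis $ad$ was arbitrary, so the same holds for $q_{bc}$. By (P3), (5) and $q_{db}=-q_{bd}$,
$$Q_{bcd}\approx P_d(a,b)+P_b(c,d)=q_{da}+q_{bc}\lesssim|\cdot|^2 .$$
By (P3), a frame $h$ of $bcd$ satisfies $\|h\|=\|h^{-1}\|\in\mathcal O$. By (P4), the same holds for every axial triangle.

*Part 3.* Choose $p\in S$ with $\gamma p\ne p$. Since $p$ is an endpoint of an axis, some axial triangle has both $p$ and $\gamma p$ as vertices. Replacing $\gamma$ by $\gamma^{-1}$ does not affect the claim. We may therefore write this triangle in positive order as $abc$, with $\gamma a=c$.

Let $h$ be a frame of $abc$. By Part 2, $g=h^{-1}\rho(\gamma)h$ lies in $\mathrm{Sp}(2n,\mathcal O)$. It maps $\{(u,0)\}$ to $\{(0,w)\}$. We may assume that $t\ge\|g\|$. Define $s\in\mathrm{Sp}(2n,\mathcal O)$ by $s(u,w)=(tu,w/t)$. For $z=(u,0)$,
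$$|s^{-1}gsz|=t^2|gz|\ge t^2|z|/\|g\|\ge t|z|.$$
So $f=hs$ works. ∎

## 6. Proof of the theorem

We use two rings. The larger one, $\mathcal O_1$, gives matrices that act on $Y$. The smaller one, $\mathcal O_0$, gives matrices that fix its base point.

**Setup.** In case (II), put $\mathcal O_1=F$ and $\sigma(t)=-\operatorname{val}(t)$ for $t\ge1$.

In case (I), conjugate each $\rho_k$ so that $x_k=o$. Let $F=\mathbb R^{\mathbb N}/\omega$ be the ultrapower of $\mathbb R$. It is real closed, and norms and spectral radii over $F$ are computed term by term. The sequence $(\rho_k)$ defines $\rho:\Gamma\to\mathrm{Sp}(2n,F)$. The framings given by (a) define, term by term, a maximal framing of $\rho$. Put
$$\mathcal O_1=\Big\{t\in F:\ \lim_\omega\frac{\log\max(1,|t_k|)}{1+\lambda_k}<\infty\Big\},\qquad \sigma(t)=\lim_\omega\frac{\log t_k}{\lambda_k}\quad(t\ge1).$$
Then $\mathcal O_1$ is a convex subring. By adaptedness and (c), $\rho(\Gamma)\subset\mathrm{Sp}(2n,\mathcal O_1)$.

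Say that the scales are *bounded* if $\lim_\omega\lambda_k<\infty$. In that event $\mathcal O_1$ consists of the classes of bounded sequences, and Proposition 5(1) gives
$$\lim_\omega\log r(\rho_k(\gamma))>0\qquad\text{for every hyperbolic }\gamma.\tag{6}$$
Since $r\le\|\cdot\|$, adaptedness and (c) then rule out $\lim_\omega\lambda_k=0$. So $\lim_\omega\lambda_k>0$ whether or not the scales are bounded.

In both cases, therefore, $\sigma$ is finite on $\{t\in\mathcal O_1:t\ge1\}$. It is non-decreasing and not identically zero there, and $\sigma(st)=\sigma(s)+\sigma(t)$. By (c), the group $G=\mathrm{Sp}(2n,\mathcal O_1)$ acts isometrically on $Y$, and for some real $\kappa\ge1$,
$$\kappa^{-1}\sigma(\|g\|)\le\operatorname{dist}(o,go)\le\kappa\,\sigma(\|g\|)\qquad(g\in G).\tag{7}$$
The group $\Gamma$ acts through $\rho:\Gamma\to G$. The triangle inequality and $\|g^m\|\ge r(g)^m$ give
$$L(\gamma)\ge\limsup_{m\to\infty}\frac{\operatorname{dist}(o,\gamma^mo)}{m}\ge\kappa^{-1}\sigma\big(r(\rho(\gamma))\big).\tag{8}$$

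**Faithfulness.** Let $\gamma\ne1$, and choose $t\ge1$ in $\mathcal O_1$ with $\sigma(t)>0$. Proposition 5(3), with $\mathcal O=\mathcal O_1$, gives $f\in G$ with $\|f^{-1}\rho(\gamma)f\|\ge t$. By (7), $\gamma$ moves the point $fo$.

**Decomposition.** Suppose first that we are in case (I) with bounded scales. By (6) and (8), every hyperbolic element has $L>0$. So the uncut surface satisfies (A).

In all remaining cases $\sigma(2)=0$, so
$$\mathcal O_0=\{t\in\mathcal O_1:\ \sigma(\max(1,|t|))=0\}$$
is a convex subring. Cut $\Sigma$ as in Section 4, with $\mathcal O=\mathcal O_0$. By (8), every hyperbolic element that is not short has $L>0$.

If the closed geodesic of $\gamma$ lies in no subsurface, then its axis crosses a cutting line. So $\gamma$ is not short, and $L(\gamma)>0$. This is assertion 1.

If a region $R$ contains no short axis, then (A) holds for $R$. Otherwise Proposition 4 gives a frame $h$ of an axial triangle such that
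$$h^{-1}\rho(\Gamma_R)h\subset\mathrm{Sp}(2n,\mathcal O_0).$$
Proposition 5(2), with $\mathcal O=\mathcal O_1$, shows that $h\in G$. Hence $ho$ is a point of $Y$, and by (7) it is fixed by $\Gamma_R$. This is (B).

Finally, containing a short axis is a $\Gamma$-invariant property of regions, so the alternative depends only on the subsurface. This proves assertion 2. ∎
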